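\documentclass[letterpaper, DIV=13]{scrartcl}
\usepackage{amssymb, amsthm, mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\QN}{\mathcal{Q}_N}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}

\begin{document}
\title{\raggedright An Elementary Spectral Analysis of the\\ Quantum Random Energy Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\minisec{Abstract}
The Quantum Random Energy Model (QREM) is Derrida's spin glass in a transversal field. Manai and Warzel determined its low-energy spectrum, the localization properties of the eigenvectors and the free energy up to order one. We give short and elementary proofs of these results. One count of closed walks on the Hamming cube and one Schur complement show that, at every negative energy density and every field strength, the spectrum is the union of a shifted paramagnetic and a shifted classical part. The paramagnetic levels and the free energy in all three phases are read off from this description, and localization follows from a one-step recursion. We also obtain the free energy on the first-order transition line and a conjectured bound on the maximum norm of the paramagnetic ground state.

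\tableofcontents

\section{Introduction and main results}

\subsection{Quantum random energy model}

Let $\QN=\{-1,1\}^N$ be the Hamming cube. We write $\dist$ for the Hamming distance, $\sigma\sim\sigma'$ for neighbors, and $B_r(\sigma)$ and $S_r(\sigma)$ for balls and spheres. The random energy model (REM) \cite{Der81} is the potential $U(\sigma)=\sqrt N\,\omega(\sigma)$ with independent standard normal variables $\omega(\sigma)$. Its quantum version \cite{Gol90} is the random matrix
\[
H:=\Gamma T+U,\qquad T:=-\sum_{j=1}^N F_j ,
\]
on $\ell^2(\QN)$, where $F_j$ flips the $j$th spin. The case $\Gamma=0$ is trivial, and we assume $\Gamma>0$. The eigenvalues of $H$ are $E_1\le E_2\le\dots$, and $H_\Lambda$ denotes the restriction of $\one_\Lambda H\one_\Lambda$ to $\ell^2(\Lambda)$.

The field term $\Gamma T$ has the eigenvalues $\lambda_n:=(2n-N)\Gamma$, $0\le n\le N$, with multiplicities $\binom Nn$. It has an orthonormal eigenbasis of functions of constant modulus, and its ground state is $\Phi_\emptyset\equiv2^{-N/2}$. The low energies of $U$ sit on the sets
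\[
\cL_a:=\{\sigma \mid U(\sigma)\le -aN\},\qquad a>0,
\]
and reach down to about $-\beta_cN$, where $\beta_c:=\sqrt{2\ln2}=1.177\ldots$ For $\eta>0$, the event $\Omega^{\rm REM}_{N,\eta}:=\{\|U\|_\infty\le(\beta_c+\eta)N\}$ has probability at least $1-2e^{-\beta_c\eta N}$.

The partition function and pressure are $Z_N(\beta,\Gamma):=2^{-N}\tr e^{-\beta H}$ and $\Phi_N:=\ln Z_N$. The only fact about spin glasses which we import is the classical limit \cite{Der81,OP84,Bov06}: for every $\beta>0$, almost surely,
\begin{equation}\label{eq:REM}
N^{-1}\Phi_N(\beta,0)\to p^{\rm REM}(\beta):=
\begin{cases}\beta^2/2,&\beta\le\beta_c,\\ \beta\beta_c-\ln2,&\beta>\beta_c .\end{cases}
\end{equation}
The first-order transition of the QREM \cite{Gol90,MW20} occurs at the field $\Gamma_c(\beta)$ defined by $\ln\cosh(\beta\Gamma_c(\beta))=p^{\rm REM}(\beta)$.

\subsection{Low energy states}

Second-order perturbation theory \cite{JKKM08} suggests that a level $\lambda$ of $\Gamma T$ moves by $N/\lambda$, and a level $h$ of $U$ by $\Gamma^2N/h$. Manai and Warzel \cite{MW23} confirmed this in five theorems. Theorems~\ref{thm:para}--\ref{thm:free} below correspond, in this order, to their Theorems 1.3, 1.4, 1.5, 1.7 and 1.10. We begin with a statement which treats both kinds of levels at once.

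Throughout, $N$ is sufficiently large. The meaning of ``large'' and the constants in $\cO(\cdot)$ and $o(\cdot)$ may depend on fixed parameters such as $\Gamma,a,\varepsilon,\tau,\eta,\delta$. They are uniform on the events considered and in the eigenvalue under discussion. For $\tau\in(0,1)$ we abbreviate
\[
\rho:=N^{(\tau-1)/2}.
\]

\begin{theorem}\label{thm:main}
For $a>0$ there are events $\Omega_N(a)$ of probability at least $1-e^{-N}$ on which the following holds for any $\Gamma,\varepsilon>0$ and $\tau\in(0,1)$. Let $\mu_1\le\mu_2\le\dots$ list, with multiplicity, the numbers
\begin{equation}\label{eq:families}
\lambda_n+\frac N{\lambda_n}\quad(\lambda_n<-\varepsilon N)
\qquad\text{and}\qquad
h+\frac{\Gamma^2N}{h}\quad(h\in\spec H_{\cL_a}),
\end{equation}
continued by $+\infty$. Then $|E_k-\mu_k|\le\rho$ whenever $\min\{E_k,\mu_k\}\le-(a+2\varepsilon)N$.
\end{theorem}

On these events $H_{\cL_a}$ differs from the diagonal matrix $U|_{\cL_a}$ by a matrix of norm $\cO(1)$, which only links neighboring sites of $\cL_a$.

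\subsubsection{Paramagnetic regime $\Gamma>\beta_c$}

For strong fields the bottom of the spectrum consists of the first family in \eqref{eq:families}.

\begin{theorem}\label{thm:para}
Let $\Gamma>\beta_c$, $\tau\in(0,1)$ and $\eta>0$. For $\lambda_n<-N$ let $I_n$ be the closed interval of radius $\rho$ around $\lambda_n+N/\lambda_n$. On $\Omega_N(1)\cap\Omega^{\rm REM}_{N,\eta}$, every eigenvalue of $H$ below $-(\beta_c+2\eta)N$ lies in some $I_n$, and every $I_n$ which reaches below this threshold contains exactly $\binom Nn$ eigenvalues.
\end{theorem}

This covers all $n$ with $\lambda_n<-(\beta_c+2\eta)N$, which is the index set of \cite{MW23}, as well as those levels which the shift carries across the threshold.

\begin{theorem}\label{thm:parastate}
If in addition $\eta<(\Gamma-\beta_c)/4$, the positive normalized ground state $\psi$ satisfies on the same event
\[
\|\psi-\Phi_\emptyset\|=\cO(\rho),\qquad \|\psi\|_\infty^2\le 2^{-N}e^{\cO(\sqrt N\ln N)} .
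\]
\end{theorem}

The bound on $\|\psi\|_\infty^2$ in \cite{MW23} is $2^{-N}e^{cN+o(N)}$ with an explicit $c>0$, and the bound $2^{-N+o(N)}$ is conjectured there.

\subsubsection{Spin glass regime $\Gamma<\beta_c$}

For weak fields each low-energy eigenvector is attached to a single extremal site.

\begin{theorem}\label{thm:glass}
Let $\Gamma<\beta_c$ and let $\delta>0$ be small enough. There is $c>0$ such that, with probability at least $1-e^{-cN}$, the eigenvalues $E$ of $H$ below $-(\beta_c-\delta)N$ are simple and admit an injective labeling $E\mapsto\sigma_E\in\QN$. Its range contains $\cL_{\beta_c-\delta}$, and:
\begin{enumerate}
\item $\displaystyle E=U(\sigma_E)+\frac{\Gamma^2N}{U(\sigma_E)}+\cO(N^{-1/2})$.
\item For every fixed $K\in\mathbb N$ and $\alpha'\in(0,1)$, the normalized eigenvector $\psi$ obeys
\[
\max_{S_K(\sigma_E)}|\psi|=\cO(N^{-K}),\qquad
\sum_{\sigma\notin B_K(\sigma_E)}|\psi(\sigma)|^2=\cO(N^{-K-1}),\qquad
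\sum_{\sigma\notin B_{\alpha'N}(\sigma_E)}|\psi(\sigma)|^2\le e^{-c'N}
\]
with some $c'>0$ depending on $\alpha'$.
\end{enumerate}
\end{theorem}

By the first item, a label outside $\cL_{\beta_c-\delta}$ has energy within $\cO(1)$ of the threshold. The error in that item is $\cO(N^{-1/4})$ in \cite{MW23}.

\begin{theorem}\label{thm:glassstate}
Let $\Gamma<\beta_c$. There is $c>0$ such that the following holds with probability at least $1-e^{-cN}$. Let $\psi$ be the positive normalized ground state, $E$ its energy, $\sigma_0:=\sigma_E$, and $u$ any number with $|E+uN|\le\sqrt N$. Then:
\begin{enumerate}
\item $\|\psi-\delta_{\sigma_0}\|^2=\cO(N^{-1})$, and the unit vector
$\xi:=\sqrt{1-\frac{\Gamma^2}{u^2N}}\,\delta_{\sigma_0}+\frac{\Gamma}{uN}\sum_{\sigma\sim\sigma_0}\delta_\sigma$
satisfies $\|\psi-\xi\|^2=\cO(N^{-2})$ and $\langle\xi|H\xi\rangle=E+\cO(N^{-1})$.
\item $\|\psi\|_1=u/(u-\Gamma)+\cO(N^{-1/2})$, and $\|\psi\|_p^p=1+o(1)$ for $1<p<\infty$.
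\end{enumerate}
\end{theorem}

Since $E=\min U+\cO(1)$, Gaussian tail bounds allow the choice $u=\beta_c$ outside an event of probability $\cO(e^{-\sqrt N/2})$. Theorem 1.7 of \cite{MW23} is stated with $u=\beta_c$ and an exponentially small exceptional event, and this needs the correction just made. Indeed, $\min U\le-(\beta_c+\eta)N$ has probability $e^{-(\beta_c\eta+\eta^2/2+o(1))N}$, whose rate is arbitrarily small for small $\eta$. On that event $u/(u-\Gamma)$ stays away from $\beta_c/(\beta_c-\Gamma)$.

\subsection{Free energy and partition function}

Each family in \eqref{eq:families} contributes one term to the partition function.

\begin{theorem}\label{thm:free}
Let $\beta,\Gamma>0$ and $b:=\min\{\beta,\beta_c\}$. Almost surely,
\begin{equation}\label{eq:Z}
Z_N(\beta,\Gamma)=(1+o(1))\Big(e^{\beta/(\Gamma\tanh\beta\Gamma)}(\cosh\beta\Gamma)^N+e^{\beta\Gamma^2/b}\,Z_N(\beta,0)\Big).
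\end{equation}
In particular, almost surely:
\begin{enumerate}
\item $\Phi_N(\beta,\Gamma)-N\ln\cosh\beta\Gamma\to\beta/(\Gamma\tanh\beta\Gamma)$ if $\Gamma>\Gamma_c(\beta)$;
\item $\Phi_N(\beta,\Gamma)-\Phi_N(\beta,0)\to\Gamma^2$ if $\Gamma<\Gamma_c(\beta)$ and $\beta\le\beta_c$;
\item $\Phi_N(\beta,\Gamma)-\Phi_N(\beta,0)\to\Gamma^2\beta/\beta_c$ if $\Gamma<\Gamma_c(\beta)$ and $\beta>\beta_c$.
\end{enumerate}
\end{theorem}

The three limits are those of \cite{MW23}. Formula \eqref{eq:Z} also holds at $\Gamma=\Gamma_c(\beta)$.

\subsection{Comments}

The closest earlier work is \cite{MW23}. We use none of its results, and our proofs are simpler in three places.
\begin{enumerate}
\item The paramagnetic analysis there rests on Talagrand's concentration inequality and the matrix Bernstein inequality. Both are replaced by the walk count in Lemma~\ref{lem:walk}.
\item The localization analysis there needs Green function bounds on Hamming balls, derived from a Riccati recursion, and an earlier formula for the free energy. Here the decay comes from Lemma~\ref{lem:decay}, which is applied directly to the eigenvector.
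\item The free energy is obtained there from a spectral analysis of clusters of extremal sites and two convexity interpolations. Here it is a sum over \eqref{eq:families}. This is possible because the two families are removed in the same Schur complement.
\end{enumerate}

Several ideas are taken from \cite{MW23}: the Schur complement with respect to a spectral projection of $T$, the smallness of random potentials on its range, the sparseness of extremal sites (see also \cite{MW20}), the restriction to balls combined with spectral averaging in the sense of Wegner \cite{Weg81}, the iteration of the eigenvalue equation along a random walk, and its summation to find the $\ell^1$-norm. Spherical averages of the potential are used for $\ell^1$-bounds in \cite{MW25}. Lemma~\ref{lem:walk} is an instance of the classical trace method \cite{FK81}, and Lemma~\ref{lem:decay} is in the spirit of Combes and Thomas \cite{CT73}. De Palma and Mingione \cite{DM26} pointed out that the thresholds in the localization theorem require care, and they prove a precise form of it for their study of Davies dynamics.

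We do not revisit the two supplementary propositions of \cite{MW23} on the critical point $\Gamma=\beta_c$.

\section{Decoupling of the low-energy spectrum}\label{sec:main}

\subsection{Spectral concentration}

The following lemma expresses that multiplication by a centered random function sends the edges of the spectrum of $T$ to its center.

\begin{lemma}\label{lem:walk}
Let $W(\sigma)$, $\sigma\in\QN$, be i.i.d., real and centered, with $w^{2N}:=\Ee\,W(\sigma)^{2N}<\infty$, and let $m\in\mathbb N$. With probability at least $1-e^{-2N}$,
\[
\|T^mWT^m\|\le 4e\,m^{m/2}N^{(3m+1)/2}\,w .
\]
\end{lemma}

\begin{proof}
The matrix $\Pi:=(T/N)^{2m}$ is stochastic and positive semidefinite. Its diagonal entries all equal the $2m$th moment of an average of $N$ independent signs. Hence all its entries are at most $(2m-1)!!\,N^{-m}\le(m/N)^m=:\kappa$. For $A:=N^{-2m}T^mWT^m$ we have
\[
\Ee\|A\|^{2N}\le\Ee\tr(\Pi W)^{2N}
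=\sum_{\sigma^1,\dots,\sigma^{2N}}\Pi(\sigma^1,\sigma^2)\cdots\Pi(\sigma^{2N},\sigma^1)\;\Ee\big[W(\sigma^1)\cdots W(\sigma^{2N})\big].
\]
The last expectation is at most $w^{2N}$ by H\"older's inequality. It vanishes unless every visited site occurs twice, in which case at least $N$ of the $\sigma^i$ repeat an earlier site. We bound $\Pi(\sigma^{2N},\sigma^1)$ by one and read the other factors as the law of a Markov chain. Given the past, a step of this chain is a repetition with probability at most $2N\kappa$. There are $2^N$ starting points and at most $4^N$ choices of $N$ steps, so
\[
\Ee\|A\|^{2N}\le2^N4^N(2N\kappa)^Nw^{2N}=\big(4\sqrt{N\kappa}\,w\big)^{2N}.
\]
Markov's inequality completes the proof.
\end{proof}

Fix $a>0$ and put $\cL:=\cL_a$, $q:=\pp(\sigma\in\cL)\le e^{-a^2N/2}$ and $M:=\lceil6/a^2\rceil$. We define $\Omega_N(a)$ as the event on which, for all $\sigma$, all $1\le m\le N$ and all $W\in\{\omega,\ \omega^2-1,\ \omega^4-3,\ \one_\cL-q\}$,
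\begin{gather}
\|T^mWT^m\|\le512e\,m^{m/2}N^{(3m+5)/2},\label{eq:E1}\\
|\cL\cap B_2(\sigma)|\le M,\label{eq:E2}\\
\sum_{\sigma'\sim\sigma}U(\sigma')^2\le16N^2 .\label{eq:E3}
\end{gather}
The Gaussian moment bound $(\Ee|\omega|^p)^{1/p}\le\sqrt p$ gives $w\le128N^2$ for each of the four choices of $W$. By Lemma~\ref{lem:walk}, \eqref{eq:E1} therefore fails with probability at most $4Ne^{-2N}$. A union bound shows that \eqref{eq:E2} fails with probability at most $2^N(N^2q)^M\le e^{-2N}$. Since $\Ee\,e^{\omega^2/4}=\sqrt2$, \eqref{eq:E3} fails with probability at most $2^{3N/2}e^{-4N}\le e^{-2N}$. Thus $\pp(\Omega_N(a))\ge1-e^{-N}$.

We record that \eqref{eq:E2} and \eqref{eq:E3} imply
\begin{equation}\label{eq:basic}
\|\one_\cL T\one_\cL\|\le M,\qquad \|U\|_\infty\le4N,\qquad \sum_{\sigma'\sim\sigma}|U(\sigma')|\le4N^{3/2}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}

We work on $\Omega_N(a)$ and write $A\approx B$ if $\|A-B\|=\cO(N^{-k})$ for every fixed $k$. This relation survives multiplication by operators of polynomially bounded norm.

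\medskip\noindent\emph{Step 1 -- The paramagnetic subspace.}
Let $P:=\one_{(-\infty,-\varepsilon N)}(\Gamma T)$. On $\ran P$ the inverse of $T^m$ has norm $\cO(N^{-m})$. For every fixed $m$, \eqref{eq:E1} thus yields $\|T^mWP\|=\cO(N^{(m+5)/2})$ and $\|PWP\|=\cO(N^{(5-m)/2})$. Consequently,
\begin{equation}\label{eq:P}
PUP\approx0,\qquad PU^2P\approx NP,\qquad PU^4P\approx3N^2P,\qquad \one_\cL P\approx0 .
\end{equation}
In particular $\|UP\|=\cO(\sqrt N)$ and $\|U^2P\|=\cO(N)$. H\"older's inequality for the spectral measures of $T$ gives $\|TUP\|\le\|T^mUP\|^{1/m}\|UP\|^{1-1/m}=\cO(N^{1+3/m})$. Choosing $m>6/\tau$, we find
\begin{equation}\label{eq:HUP}
\|HUP\|=o(N^{1+\tau/2}).
\end{equation}
Finally, $P$ commutes with each $F_j$. For a multiplication operator $V$ of polynomially bounded norm, $F_jVF_j$ is another such operator, and therefore
\begin{equation}\label{eq:cross}
PVT\one_\cL=-\sum_{j=1}^NF_j\,P\one_\cL\,(F_jVF_j)\approx0 .
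\end{equation}

\noindent\emph{Step 2 -- Adding the extremal sites.}
On the external direct sum $\ran P\oplus\ell^2(\cL)$ we define $D:=\Gamma T\oplus H_\cL$ and $v:=N\oplus\Gamma^2N$, and two maps into $\ell^2(\QN)$:
\[
J(x_1,x_2):=x_1+x_2,\qquad Y(x_1,x_2):=Ux_1+\Gamma\one_{\cL^c}Tx_2 .
\]
Then $HJ=JD+Y$. We claim that
\begin{equation}\label{eq:JY}
J^*J\approx1,\qquad J^*Y\approx0,\qquad \|Y^*Y-v\|=\cO(1),\qquad \|HY\|=o(N^{1+\tau/2}).
\end{equation}
The first two relations follow block by block from \eqref{eq:P} and \eqref{eq:cross}. So does the third, except for the block $\Gamma^2\one_\cL T\one_{\cL^c}T\one_\cL$. The matrix $\one_\cL T\one_{\cL^c}T\one_\cL$ counts two-step paths through $\cL^c$. By \eqref{eq:E2}, its diagonal entries lie in $[N-M,N]$, and each row has at most $M$ further nonzero entries, each at most $2$. It thus differs from $N$ by at most $3M$ in norm.

For the last relation, it remains by \eqref{eq:HUP} to bound $H\one_{\cL^c}T\one_\cL$. For $\sigma\in\cL$, the column $H\one_{\cL^c}T\delta_\sigma$ is supported in $B_2(\sigma)$. Its norm is at most $\Gamma\|T^2\delta_\sigma\|+\|UT\delta_\sigma\|\le(\sqrt3\,\Gamma+4)N$ by \eqref{eq:E3}. No site lies in more than $M$ of these balls, so the Cauchy--Schwarz inequality gives $\|H\one_{\cL^c}T\one_\cL\|=\cO(N)$.

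\medskip\noindent\emph{Step 3 -- The Schur complement.}
By \eqref{eq:JY} the map $J$ is injective, and $Q:=1-J(J^*J)^{-1}J^*$ is the orthogonal projection onto $\ker P\cap\ell^2(\cL^c)$. On this subspace, $H_\perp:=QHQ\ge-(a+\varepsilon)N$. For
\[
-(\Gamma+5)N\le E\le-(a+2\varepsilon)N+1
\]
the resolvent $G:=(H_\perp-E)^{-1}$ is therefore positive and of norm $\cO(N^{-1})$. Put
\[
X:=Q(H-E)J=QY\approx Y,\qquad S(E):=J^*(H-E)J-X^*GX .
\]
Every vector has a unique representation $\psi=Jx+\varphi$ with $\varphi\in\ran Q$. Completing the square gives
\begin{equation}\label{eq:square}
\langle\psi|(H-E)\psi\rangle=\langle x|S(E)x\rangle+\|G^{-1/2}(\varphi+GXx)\|^2 .
\end{equation}
By Sylvester's law of inertia, $\#\{k\mid E_k\le E\}$ is the number of nonpositive eigenvalues of $S(E)$.

We insert $G=-E^{-1}+E^{-1}GH_\perp$ into $S(E)$. By \eqref{eq:JY} we have $J^*(H-E)J\approx D-E$ and $\|X^*X-v\|=\cO(1)$, and
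\[
\|E^{-1}X^*GH_\perp X\|\le\cO(N^{-1}\cdot N^{1/2}\cdot N^{-1})\,\|HX\|=o(\rho).
\]
Hence, uniformly in $E$,
\begin{equation}\label{eq:S}
\|S(E)-(D-E+v/E)\|=o(\rho).
\end{equation}
The operators $D$ and $v$ commute. If $(d,s)$ is a pair of joint eigenvalues, then $\mu=d+s/d$ is the corresponding number in \eqref{eq:families}. Moreover $d\le-\min\{\varepsilon,a/2\}N$ by \eqref{eq:basic}, and
\begin{equation}\label{eq:id}
d-E+\frac sE=(\mu-E)\Big(1+\frac{s}{Ed}\Big)-\frac{s^2}{Ed^2}.
\end{equation}
The bracket is at least one and the last term is $\cO(N^{-1})$. Weyl's inequality now shows that
\[
\#\{k\mid\mu_k\le E-\rho\}\le\#\{k\mid E_k\le E\}\le\#\{k\mid\mu_k<E+\rho\}.
\]
Taking $E=E_k$ gives $\mu_k<E_k+\rho$, and taking $E=\mu_k+\rho$ gives $E_k\le\mu_k+\rho$. If $\min\{E_k,\mu_k\}\le-(a+2\varepsilon)N$, one of these choices is admissible, and its conclusion makes the other admissible as well. \qed

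\section{Delocalization regime}

In this section and the next we take $a=1$ and $\varepsilon=1/20$, so that $a+2\varepsilon=1.1<\beta_c$.

\subsection{Proof of Theorem~\ref{thm:para}}

On $\Omega^{\rm REM}_{N,\eta}$, the second family in \eqref{eq:families} lies above $-(\beta_c+\eta)N-\cO(1)$ by \eqref{eq:basic}. The $\mu_k$ below $-(\beta_c+3\eta/2)N$ are thus the numbers $\lambda_n+N/\lambda_n$ in that range, with multiplicities $\binom Nn$. Consecutive ones are $2\Gamma-o(1)>2\rho$ apart. Both assertions follow from Theorem~\ref{thm:main}. \qed

\subsection{Proof of Theorem~\ref{thm:parastate}}

Here $\mu_1=-\Gamma N-1/\Gamma$ belongs to the eigenvector $(\Phi_\emptyset,0)$ of $D$, and $\mu_2-\mu_1=2\Gamma-o(1)$. The ground-state energy $E$ is within $\rho$ of $\mu_1$. Writing $\psi=Jx+\varphi$, the eigenvalue equation becomes $S(E)x=0$ and $\varphi=-GXx$. Hence $\|\varphi\|=\cO(N^{-1/2})$, and $\|(D-E+v/E)x\|=o(\rho)$ by \eqref{eq:S}. By \eqref{eq:id}, $D-E+v/E\ge\Gamma$ on the orthogonal complement of $(\Phi_\emptyset,0)$. So $\psi$ is within $\cO(\rho)$ of a multiple of $\Phi_\emptyset$. Both are positive unit vectors, which proves the first assertion.

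For the second, we write the eigenvalue equation as
\[
\psi(\sigma)=\frac{f(\sigma)}N\sum_{\sigma'\sim\sigma}\psi(\sigma'),\qquad f:=\frac{\Gamma N}{U-E}.
\]
Since $E\le-\Gamma N$ and $\|U\|_\infty/(\Gamma N)$ is bounded away from one, $f^2\le1+\cO(|U|/N)$. By \eqref{eq:basic}, the average of $f^2$ over any unit sphere is at most $1+\cO(N^{-1/2})$. Let $\mathsf E$ denote the expectation for a simple random walk $(\sigma^i)$ with $\sigma^0=\sigma$, and let $n:=\lceil N\ln N\rceil$. Iteration and the Cauchy--Schwarz inequality yield
\[
\psi(\sigma)^2=\Big(\mathsf E\Big[\psi(\sigma^n)\prod_{i<n}f(\sigma^i)\Big]\Big)^2
\le f(\sigma)^2\big(1+\cO(N^{-1/2})\big)^{n-1}\,\mathsf E\big[\psi(\sigma^n)^2\big].
\]
The last factor is at most the largest entry of $(-T/N)^n$. By the eigenfunction expansion of $T$, this is bounded by
\[
2^{-N}\sum_{k=0}^N\binom Nk\Big|1-\frac{2k}N\Big|^n\le2^{1-N}\big(1+e^{-2n/N}\big)^N\le2^{2-N}. \tag*{\qed}
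\]

\section{Extreme localization regime}

\subsection{Geometry of the holes and decay}

Let $\Gamma<\beta_c$ and $\cL=\cL_1$, and define $g>0$ by $\beta_c-3g=\max\{\Gamma,1.1\}$. We work on $\Omega_N(1)$. The potential $V:=U\one_{\cL^c}$ satisfies $V\ge-N$ and $\|VP\|\le\|UP\|=\cO(\sqrt N)$. For a unit vector $\varphi$ supported in $\cL^c$ it follows that
\[
\langle\varphi|H\varphi\rangle=\langle\varphi|(\Gamma T+V)\varphi\rangle
\ge-\Gamma N\|P\varphi\|^2-(1+\varepsilon)N\|(1-P)\varphi\|^2-\cO(\sqrt N).
\]
Therefore
\begin{equation}\label{eq:gap}
H_\Lambda-E\ge gN\qquad\text{for all }\Lambda\subset\cL^c\text{ and }E\le-(\beta_c-g)N .
\end{equation}

Fix $\alpha>0$ so small that $\Gamma\sqrt{2\alpha}\le g/2$ and $|B_{3\alpha N}|\le e^{N/4}$. Two distinct sites of $\cL$ are within distance $3\alpha N$ with probability at most $2^Ne^{N/4}e^{-N}$. This is exponentially small, and we exclude it from now on. With $R:=\lfloor\alpha N\rfloor$, the balls $B_{R+1}(\sigma)$, $\sigma\in\cL$, are then disjoint. We abbreviate $H_\sigma:=H_{B_R(\sigma)}$.

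\begin{lemma}\label{lem:decay}
Let $\psi$ be a normalized eigenvector of $H$, or of $H_\sigma$ with $\sigma\in\cL$, with eigenvalue $E\le-(\beta_c-g)N$. Let $t_r$ be the $\ell^2$-norm of $\psi$ on $\{\dist(\cdot,\cL)\ge r\}$, and $s_r$ the maximum of $|\psi|$ on $\{\dist(\cdot,\cL)=r\}$. Then $t_r\le2^{-r}$ for $r\le R+1$. For fixed $r$, moreover, $t_r=\cO(N^{-r/2})$ and $s_r=\cO(N^{-r})$.
\end{lemma}

\begin{proof}
Let $1\le r\le R+1$, and let $\Lambda$ be the part of $\{\dist(\cdot,\cL)\ge r\}$ in the domain of the operator. On $\Lambda$ the eigenvalue equation reads
\[
(H_\Lambda-E)\one_\Lambda\psi=-\Gamma\,\one_\Lambda T\,\one_{\{\dist(\cdot,\cL)=r-1\}}\psi .
\]
A site at distance $r$ from $\cL$ has $r$ neighbors at distance $r-1$, and any site has $N$ neighbors. The right side thus has norm at most $\Gamma\sqrt{rN}\,t_{r-1}$, and \eqref{eq:gap} gives
\[
t_r\le\frac\Gamma g\sqrt{\frac rN}\;t_{r-1}.
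\]
This proves both bounds on $t_r$.

For fixed $r\ge1$, the eigenvalue equation at a single site gives $s_r\le(\Gamma/g)(rs_{r-1}/N+s_{r+1})$. Suppose that $s_r=\cO(N^{-(r+k)/2})$ for every fixed $r\ge k$, which is true for $k=0$ because $s_r\le t_r$. The last inequality then yields the same statement for $k+1$. The case $k=r$ is the claim.
\end{proof}

\subsection{Spectral averaging}

Let $\Delta:=2^{-R/2}$ and $0<\delta\le\min\{g/2,\ \alpha/(16\beta_c)\}$, so that $\Delta e^{4\beta_c\delta N}$ is exponentially small. We call $\sigma\in\cL$ \emph{resonant} with $E$ if $\dist(E,\spec H_\sigma)\le\Delta$.

\begin{lemma}\label{lem:res}
Outside a further event of exponentially small probability, no $E\le-(\beta_c-\delta)N+1$ has two resonant sites.
\end{lemma}

\begin{proof}
Suppose that $\sigma\ne\sigma'$ are resonant with such an $E$, through eigenvalues $e$ of $H_\sigma$ and $e'$ of $H_{\sigma'}$. Eliminating all sites but the center from the eigenvalue equation gives $U(\sigma)=f_\sigma(e)$, where
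\[
f_\sigma(x):=x+\Gamma^2\big\langle T\delta_\sigma\big|(H_{B_R(\sigma)\setminus\{\sigma\}}-x)^{-1}T\delta_\sigma\big\rangle,\qquad x\le-(\beta_c-g)N .
\]
Likewise $U(\sigma')=f_{\sigma'}(e')$. The bound \eqref{eq:gap} holds on both punctured balls. It implies $0\le f_\sigma(x)-x\le\Gamma^2/g$ and $1\le f_\sigma'\le2$, and the same for $\sigma'$. Since $|e-e'|\le2\Delta$, we conclude that
\[
U(\sigma),\,U(\sigma')\le-(\beta_c-2\delta)N,\qquad
\big|U(\sigma)-f_\sigma\big(f_{\sigma'}^{-1}(U(\sigma'))\big)\big|\le4\Delta .
\]
Now fix a pair at distance greater than $3\alpha N$. Neither the number $f_\sigma(f_{\sigma'}^{-1}(U(\sigma')))$ nor the validity of \eqref{eq:gap} on the two punctured balls depends on $U(\sigma)$. On the half-line below $-(\beta_c-2\delta)N$, both the density and the total mass of the law of $U(\sigma)$ are at most $2^{-N}e^{2\beta_c\delta N}$. We integrate first over $U(\sigma)$, then over the other variables, and sum over at most $4^N$ pairs. The resulting probability is at most $8\Delta e^{4\beta_c\delta N}$.
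\end{proof}

\subsection{Proof of Theorem~\ref{thm:glass}}

\emph{Eigenvectors.} Let $\psi$ be a real normalized eigenvector of $H$ with eigenvalue $E\le-(\beta_c-\delta)N+1$. Restricting the eigenvalue equation to the balls and using Lemma~\ref{lem:decay}, we get
\[
\sum_{\sigma\in\cL}\|(H_\sigma-E)\one_{B_R(\sigma)}\psi\|^2\le(\Gamma Nt_{R+1})^2\le(\Gamma N\Delta^2)^2 .
\]
The balls around nonresonant sites therefore carry a total mass of at most $(\Gamma N\Delta)^2$. The complement of all balls carries at most $\Delta^4$. Hence a resonant site exists. It is unique by Lemma~\ref{lem:res}, and we call it $\sigma_E$. It satisfies
\begin{equation}\label{eq:onewell}
\|\one_{B_R(\sigma_E)^c}\,\psi\|\le2\Gamma N\Delta .
\end{equation}
Inside $B_R(\sigma_E)$, the distance to $\cL$ is the distance to $\sigma_E$. The second item of the theorem thus follows from \eqref{eq:onewell} and Lemma~\ref{lem:decay}. In particular $\psi(\sigma_E)=1-\cO(N^{-1})$ after a choice of sign. Two orthogonal eigenvectors cannot have this property at the same site. So the eigenvalues are simple and the labeling is injective.

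\medskip\noindent\emph{Spectrum.} For $\sigma\sim\sigma_E$ we have $(U(\sigma)-E)\psi(\sigma)=\Gamma\psi(\sigma_E)+\cO(Ns_2)=\Gamma+\cO(N^{-1})$. As $U(\sigma)-E\ge gN$, this gives
\begin{equation}\label{eq:nb}
\psi(\sigma)=-\frac\Gamma E+\cO\Big(\frac{1+|U(\sigma)|}{N^2}\Big).
\end{equation}
By \eqref{eq:basic}, the eigenvalue equation at $\sigma_E$ becomes
\[
(U(\sigma_E)-E)\,\psi(\sigma_E)=\Gamma\sum_{\sigma\sim\sigma_E}\psi(\sigma)=-\frac{\Gamma^2N}E+\cO(N^{-1/2}).
\]
Thus $E-U(\sigma_E)=\cO(1)$, and the first item follows.

It remains to show that every $\sigma\in\cL_{\beta_c-\delta}$ is a label. The normalized ground state $\varphi$ of $H_\sigma$ has an energy $e\le U(\sigma)$. By Lemma~\ref{lem:decay}, $\|(H-e)\varphi\|\le\Gamma N2^{-R}\le\Delta$. So $H$ has an eigenvalue $E$ within $\Delta$ of $e$, which means that $\sigma=\sigma_E$. By the first item, $E<U(\sigma)\le-(\beta_c-\delta)N$. \qed

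\subsection{Proof of Theorem~\ref{thm:glassstate}}

Fix $\delta$ as above and let $\cL':=\cL_{\beta_c-2\delta}\subset\cL$. We exclude two more events of exponentially small probability, so that $\cL_{\beta_c-\delta}\ne\emptyset$ and, by Markov's inequality, $|\cL'|\le e^{3\beta_c\delta N}$. Then Theorem~\ref{thm:glass} applies to the ground state, and $u-\Gamma\ge g$.

Both $\psi(\sigma_0)$ and $\xi(\sigma_0)$ are $1-\cO(N^{-1})$, which gives $\|\psi-\delta_{\sigma_0}\|^2=\cO(N^{-1})$. The mass of $\psi$ outside $B_1(\sigma_0)$ is $\cO(N^{-2})$. By \eqref{eq:nb} and \eqref{eq:E3}, so is $\sum_{\sigma\sim\sigma_0}(\psi(\sigma)-\Gamma/(uN))^2$. Hence $\|\psi-\xi\|^2=\cO(N^{-2})$, and $\langle\xi|(H-E)\xi\rangle=\langle\xi-\psi|(H-E)(\xi-\psi)\rangle=\cO(N^{-1})$.

Summing the eigenvalue equation over $\QN$ gives
\[
(-E-\Gamma N)\|\psi\|_1=-U(\sigma_0)\psi(\sigma_0)-\sum_{\sigma\ne\sigma_0}U(\sigma)\psi(\sigma).
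\]
By \eqref{eq:onewell}, the sites of $\cL'$ contribute at most $8\Gamma N^2\Delta|\cL'|^{1/2}=o(1)$ to the last sum. Outside $\cL'$ we have $U-E\ge\delta N$. The eigenvalue equation and \eqref{eq:basic} then yield
\[
\sum_{\sigma\notin\cL'}|U(\sigma)|\psi(\sigma)\le\frac\Gamma{\delta N}\sum_{\sigma'}\psi(\sigma')\sum_{\sigma\sim\sigma'}|U(\sigma)|=\cO(\sqrt N)\|\psi\|_1 .
\]
Thus $(u-\Gamma+\cO(N^{-1/2}))\|\psi\|_1=u+\cO(N^{-1/2})$. The claim for $p>1$ follows from this and $\max_{\sigma\ne\sigma_0}\psi(\sigma)=o(1)$. \qed

\section{Free energy asymptotics}

\subsection{Typical sites of the classical Gibbs measure}

Let $\nu(\sigma):=e^{-\beta U(\sigma)}/\sum_{\sigma'}e^{-\beta U(\sigma')}$, and recall that $b=\min\{\beta,\beta_c\}$.

\begin{lemma}\label{lem:gibbs}
For any $s,a>0$, almost surely,
\[
\nu\big(|U/N+b|\ge s\big)\to0\qquad\text{and}\qquad\nu\big(\sigma\text{ has a neighbor in }\cL_a\big)\to0 .
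\]
\end{lemma}

\begin{proof}
For $0<t<\beta$, Markov's inequality gives
\[
\nu\big(\pm(U/N+b)\ge s\big)\le e^{(\pm b-s)tN}\,Z_N(\beta\mp t,0)/Z_N(\beta,0).
\]
The function $p^{\rm REM}$ has derivative $b$ at $\beta$. By \eqref{eq:REM}, the right side has exponential rate $-st+o(t)$, which is negative for small $t$.

By exchangeability, $\Ee[\nu(\sigma)\one_{\cL_a}(\sigma')]$ is the same for all pairs $\sigma\ne\sigma'$. Summation over $\sigma$ shows that it is at most $e^{-a^2N/2}/(2^N-1)$. There are $N2^N$ ordered pairs of neighbors. The second quantity thus has expectation at most $2Ne^{-a^2N/2}$, which is summable in $N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:free}}

Choose $a=\varepsilon>0$ smaller than $b$, $\Gamma\tanh\beta\Gamma$ and $(3\beta)^{-1}\ln\cosh\beta\Gamma$. By the Borel--Cantelli lemma, $\Omega_N(a)$ almost surely occurs for all large $N$. The indices $k$ not covered by Theorem~\ref{thm:main} contribute at most $2^Ne^{3\beta\varepsilon N}$ to each of the sums $\sum_ke^{-\beta E_k}$ and $\sum_ke^{-\beta\mu_k}$. Hence
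\[
Z_N(\beta,\Gamma)=(1+o(1))\,2^{-N}\sum_ke^{-\beta\mu_k}+o\big((\cosh\beta\Gamma)^N\big).
\]

The first family in \eqref{eq:families} contributes to $2^{-N}\sum_ke^{-\beta\mu_k}$ the amount
\[
(\cosh\beta\Gamma)^N\;\mathsf E\big[e^{-\beta N/\lambda}\,\one\{\lambda<-\varepsilon N\}\big],
\]
where $\lambda/\Gamma$ is a sum of $N$ independent signs with mean $-\tanh\beta\Gamma$. The integrand is bounded by $e^{\beta/\varepsilon}$. By the law of large numbers, the expectation tends to $e^{\beta/(\Gamma\tanh\beta\Gamma)}$.

For the second family, note that a site $\sigma\in\cL_a$ without neighbors in $\cL_a$ yields the eigenvalue $h_\sigma:=U(\sigma)$ of $H_{\cL_a}$. By \eqref{eq:basic} and Weyl's inequality, the remaining eigenvalues can be labeled by the remaining sites so that $|h_\sigma-U(\sigma)|\le\Gamma M$. This family therefore contributes
\[
Z_N(\beta,0)\sum_{\sigma\in\cL_a}\nu(\sigma)\exp\Big(-\beta\Big[h_\sigma-U(\sigma)+\frac{\Gamma^2N}{h_\sigma}\Big]\Big).
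\]
The exponential is uniformly bounded. By Lemma~\ref{lem:gibbs}, $\nu$ concentrates on sites with $U(\sigma)/N$ close to $-b<-a$ and $h_\sigma=U(\sigma)$. The sum thus tends to $e^{\beta\Gamma^2/b}$, which proves \eqref{eq:Z}.

By \eqref{eq:REM}, the first term in \eqref{eq:Z} dominates if $\Gamma>\Gamma_c(\beta)$, and the second if $\Gamma<\Gamma_c(\beta)$. This gives the three limits. \qed

\end{document}
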